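\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\ex}{\mathop{\mathbf{E}}\nolimits}
\newcommand{\alloc}{\textsc{Allocate}}

\begin{document}

\title{A Short Proof of the Near Optimal Guarantee for Online Resource Allocation with Unknown Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Devanur, Jain, Sivan and Wilkens proved that requests drawn i.i.d.\ from an unknown distribution can be allocated online, within hard capacities, so that with probability $1-\epsilon$ each of $n$ profit types reaches a $1-O(\epsilon)$ fraction of the max-min optimum. Their only assumption is that no request accounts for more than an $O(\epsilon^2/\log(n/\epsilon))$ fraction of a capacity or of the optimum. We give a short, self-contained proof of this guarantee. It rests on one potential function, whose analysis is used twice: to serve the requests, and to show that a crude estimate of the optimum is large enough. The only tail bound needed is Markov's inequality.
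\end{abstract}

\section{Introduction \& Summary of Results}

In display advertising, network routing and combinatorial auctions, a system with limited resources has to commit to each request before it sees the next. A request comes with several options, each of which consumes resources and earns profit. Against a worst-case sequence, at least a constant fraction of the profit must be given up. If the requests are independent draws from one distribution, almost nothing is lost, even when that distribution is unknown.

The main theorem of Devanur, Jain, Sivan and Wilkens~\cite[Theorem 2.2]{DJSW} makes this precise. Suppose there are $n$ resources and $n$ profit types, and the objective is the smallest of the $n$ profits. Let $\gamma$ bound the share of any one request in a capacity or in the optimum. If $\gamma=O(\epsilon^2/\log(n/\epsilon))$, then an online algorithm gets a $1-O(\epsilon)$ fraction of the optimum with probability $1-\epsilon$. They also show that this trade-off is nearly the best possible.

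\paragraph*{Main Result: A Short Proof}
\emph{We prove this guarantee in full (Theorem~\ref{thm:main}), using only convexity of the exponential function, averaging and Markov's inequality.} The max-min objective, the hard capacities, the fractional benchmark, the success probability and the range of $\gamma$ are those of~\cite{DJSW}. The algorithm we analyze is not their Algorithm~2 but a simpler one with the same inputs. Like theirs, it makes at most one oracle call for each of the $m$ requests and solves $O(\log(1/\epsilon))$ LPs. Each of our LPs involves only $O(\epsilon^2m)$ requests.

\paragraph*{Significance}
Three parts of the original argument are no longer needed.
\begin{enumerate}
\item \emph{Stages.} The proof in~\cite{DJSW} cuts time into stages of doubling length. Each stage has its own profit target and error parameters, and the errors are then summed. We serve requests in a single run with fixed parameters.
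\item \emph{Concentration of the sampled optimum.} Those targets have to approach the optimum at the right rate, which is shown through LP duality and Chernoff bounds in two regimes. We need the optimum only within a factor of $4$, and this takes a few lines.
\item \emph{Separate control of consumption and profit.} The hybrid argument in~\cite{DJSW} keeps every consumption and every profit on its own schedule. Here the capacities hold by construction, and a single expectation bounds all the profits.
\end{enumerate}

\paragraph*{High Level Description of Techniques}
The potential in~\cite{DJSW} \emph{adds} a sum of exponentials of the consumptions to a sum of exponentials of the profits. To keep the two sums in balance one has to know how fast the profits should grow, and hence the optimum $W$, quite precisely. We \emph{multiply} the two sums. The growth rate of the profits then becomes a common factor that has no effect on which option is best, and profit can be measured in any unit $Z\geq W$.

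Keeping the product small means that the largest consumption is matched by the smallest profit. We count time as one more resource and stop when some resource runs out. The largest consumption at the end is therefore known, which gives a lower bound on the smallest profit, with a loss of $O(\epsilon Z)$.

To find $Z$ we solve the LP on a few short blocks of requests and take the minimum. The potential argument shows that no block is likely to have a small value. Markov's inequality shows that they are unlikely all to have large values.

\paragraph*{Multiplicative-Weight Updates}
Most of the ingredients have appeared before. The logarithm of our potential is, up to scaling, the soft maximum minus the soft minimum that Young~\cite{Young} uses for offline mixed packing and covering. Comparing each greedy step with an optimal policy that knows the distribution is the idea of~\cite{DJSW}, as is the averaging in Lemma~\ref{lem:avg}. Time is treated as a resource by Badanidiyuru, Kleinberg and Slivkins~\cite{BKS}, and together with a smooth potential by Kesselheim and Singla~\cite{KS}. Hajiaghayi et al.~\cite{HKPS} use a soft minimum for online max-min allocation without capacities.

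\paragraph*{Other Proofs}
The closest earlier proof is that of Agrawal and Devanur~\cite{AD}. For packing with one profit type, they showed that a rough estimate of the optimum suffices if one stops when a resource runs out, and we take this idea from them. Their analysis applies a regret bound for the experts problem and gives a guarantee in expectation. High probability takes a further concentration argument, and the estimate relies on the concentration lemma of Devanur et al. For concave objectives such as max-min their error bounds are additive. Our contribution is to do without these separate steps. Taking the expectation of the product itself gives the max-min and high probability guarantees together, and the same lemma then justifies the estimate.

Gupta and Molinaro~\cite{GM} handle packing and covering constraints with regret bounds, martingale inequalities and estimates renewed at doubling times. Kesselheim et al.~\cite{KRTV} solve an LP for every request, and bound the expectation of a single profit type with Chernoff bounds for dependent variables. The papers~\cite{AD,GM,KRTV} also cover the random permutation model, about which we claim nothing.

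\section{Preliminaries \& Main Result}

\subsection{Resource Allocation Framework}
There are $n$ resources, scaled so that each has capacity $1$, and $n$ profit types. A request $j$ is served with one option $k$ from a finite set. Doing so consumes $a_{ijk}\geq0$ of resource $i$ and earns $w_{ijk}\geq 0$ profit of type $i$, for every $i\in[n]$. The options include $\bot$, which drops the request and has $a_{ij\bot}=w_{ij\bot}=0$. The objective value of an allocation is the minimum, over the types, of the total profit of that type. A \emph{fractional} allocation gives each request a probability distribution over its options, and counts consumption and profit in expectation.

\subsection{Near-Optimal Online Allocation}
In the online problem, $m$ requests are drawn independently from an unknown distribution, and each must be served on arrival. We write $\ex_j$ for the expectation over one request.

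\paragraph*{Expected Instance}
A \emph{policy} $x$ assigns to every possible request $j$ a probability distribution $(x_{jk})_k$ over the options. The benchmark $W$, called $W_E$ in~\cite{DJSW}, is the supremum of those $\lambda$ for which some policy satisfies
\begin{equation}\label{eq:lp}
\ex_j\Big[\sum_k a_{ijk}x_{jk}\Big]\leq\frac1m
\qquad\text{and}\qquad
\ex_j\Big[\sum_k w_{ijk}x_{jk}\Big]\geq\frac{\lambda}{m}
\qquad\text{for all } i\in[n].
\end{equation}
We assume $W>0$, since otherwise there is nothing to prove. As in~\cite{DJSW}, the algorithm is given $m$, $\epsilon$ and a number $\gamma$ such that
\[
a_{ijk}\leq\gamma\qquad\text{and}\qquad w_{ijk}\leq\gamma W\qquad\text{for all } i,j,k.
\]
Any such upper bound will do. By~\eqref{eq:lp} we have $W/m\leq\gamma W$, so $\gamma\geq 1/m$.

For a block of $s$ requests, define its \emph{value} $V$ to be $m/s$ times the best objective value of a fractional allocation of the block that uses at most $s/m$ of each resource. This is the optimum of an LP.

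\begin{lemma}\label{lem:avg}
The value of a block of $s$ i.i.d.\ requests satisfies $\ex[V]\leq W$.
\end{lemma}
\begin{proof}
Let $j_1,\dots,j_s$ be the requests and $(y_{tk})$ an optimal allocation of the block, say the lexicographically first. Consider the policy $x_{jk}=\frac1s\sum_{t}\ex[y_{tk}\mid j_t=j]$. Its expected consumptions and profits on one request are $1/s$ times those of $y$ on the block. So it satisfies~\eqref{eq:lp} with $\lambda=\ex[V]$.
\end{proof}

Fix $\epsilon\in(0,1/2]$; for larger $\epsilon$ a $1-O(\epsilon)$ guarantee is vacuous. Throughout the paper,
\[
\delta=\frac{\epsilon^2}{4},\qquad L=\ln\frac{n(n+1)}{\delta},\qquad\text{so that}\qquad 1\leq L\leq5\ln\frac n\epsilon .
\]

\begin{theorem}\label{thm:main}
For every distribution, Algorithm~\ref{alg:main} always respects the capacities, and with probability at least $1-\epsilon$ its objective value is at least
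\[
W\Big(1-8\epsilon-\frac{138\,\gamma L}{\epsilon}\Big).
\]
In particular, the objective value is $W(1-O(\epsilon))$ with this probability whenever $\gamma=O\big(\frac{\epsilon^2}{\log(n/\epsilon)}\big)$.
\end{theorem}

\section{A Prior Robust Online Algorithm for Resource Allocation}
The proof has two steps. In Section~\ref{sec:known} the algorithm is handed an upper bound $Z$ on $W$. In Section~\ref{sec:unknown} it finds one for itself.

\subsection{Unknown Distribution, Known Upper Bound on $W$}\label{sec:known}
Add a resource $0$, the \emph{clock}, with $a_{0jk}=1/m$ for every request and every option, including $\bot$. Like the other resources, it has $a_{0jk}\leq\gamma$ and satisfies the first inequality in~\eqref{eq:lp}. Algorithm~\ref{alg:alloc} serves a window of $T$ requests with a $T/m$ share of each resource.

\begin{algorithm}[!h]
\caption{: $\alloc(T,Z,\eta)$}\label{alg:alloc}
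\textbf{Input:} A window length $T\leq m$, a unit of profit $Z>0$, a rate $\eta\in(0,1/2]$.\\
\textbf{Output:} An online allocation of $T$ requests.
\begin{algorithmic}[1]
\STATE Set $\sigma=T/m$. Set the consumptions $X_0,\dots,X_n$ and the profits $Y_1,\dots,Y_n$ to $0$.
\WHILE{$\max_{0\leq i\leq n}X_i\leq\sigma-\gamma$}
\STATE Let $\phi$ and $\psi$ be the probability vectors with $\phi_i\propto(1+\eta)^{X_i/\gamma}$ and $\psi_i\propto(1-\eta)^{Y_i/(\gamma Z)}$.
\STATE Serve the next request $j$ with an option $k$ that minimizes
\[
g_j(k)=\sum_{i=0}^n\phi_i\,a_{ijk}-\frac1Z\sum_{i=1}^n\psi_i\,w_{ijk}.
\]
\STATE Add $a_{ijk}$ to each $X_i$ and $w_{ijk}$ to each $Y_i$.
\ENDWHILE
\STATE Drop the rest of the window.
\end{algorithmic}
\end{algorithm}

One step adds at most $\gamma$ to each $X_i$. So, whatever $Z$ is, no $X_i$ ever exceeds $\sigma$. For the clock this says that the loop ends after at most $T$ requests. When it ends, some $X_i$ is larger than $\sigma-\gamma$.

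\begin{lemma}\label{lem:alloc}
If $Z\geq W$, then with probability at least $1-\delta$ the objective value of Algorithm~\ref{alg:alloc} is at least
\[
\sigma W-2Z\Big(\eta\sigma+\frac{\gamma L}{\eta}\Big).
\]
\end{lemma}
\begin{proof}
Consider the potential
\[
\Phi=\Big(\sum_{i=0}^n(1+\eta)^{X_i/\gamma}\Big)\Big(\sum_{i=1}^n(1-\eta)^{Y_i/(\gamma Z)}\Big),
\]
which starts at $n(n+1)$. In one step each exponent grows by some $z\in[0,1]$, and for such $z$ convexity gives $(1\pm\eta)^z\leq1\pm\eta z$. So serving $j$ with option $k$ multiplies $\Phi$ by at most
\[
\Big(1+\frac\eta\gamma\sum_{i=0}^n\phi_ia_{ijk}\Big)\Big(1-\frac{\eta}{\gamma Z}\sum_{i=1}^n\psi_iw_{ijk}\Big)\;\leq\;1+\frac\eta\gamma\,g_j(k),
\]
where we dropped the cross term, which is not positive.

Condition on the past, which fixes $\phi$ and $\psi$. If $x$ and $\lambda$ satisfy~\eqref{eq:lp}, then $\ex_j[\sum_kx_{jk}\,g_j(k)]\leq(1-\lambda/Z)/m$, because $\phi$ and $\psi$ are probability vectors. A minimum is at most an average, so
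\begin{equation}\label{eq:step}
\ex_j\Big[\min_kg_j(k)\Big]\leq\frac1m\Big(1-\frac WZ\Big).
\end{equation}
Each step therefore multiplies $\Phi$, in conditional expectation, by at most $\exp\big(\frac{\eta}{\gamma m}(1-\frac WZ)\big)$. This number is at least $1$ since $Z\geq W$. Hence the bound also holds for the steps after the loop has ended, in which $\Phi$ does not change. After all $T$ steps we have $\ex[\Phi]\leq n(n+1)\exp\big(\frac{\eta\sigma}{\gamma}(1-\frac WZ)\big)$. By Markov's inequality, with probability at least $1-\delta$,
\begin{equation}\label{eq:upper}
\frac\gamma\eta\ln\Phi\;\leq\;\sigma-\frac{\sigma W}{Z}+\frac{\gamma L}{\eta}.
\end{equation}

Let $Y=\min_iY_i$ be the objective value. Keep only the largest term of each sum in $\Phi$, and recall that some $X_i$ exceeds $\sigma-\gamma$. Using $\eta-\eta^2/2\leq\ln(1+\eta)\leq\eta$ and $\ln(1-\eta)\geq-\eta/(1-\eta)$, we get
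\begin{equation}\label{eq:lower}
\frac\gamma\eta\ln\Phi\;\geq\;(\sigma-\gamma)\frac{\ln(1+\eta)}{\eta}+\frac YZ\cdot\frac{\ln(1-\eta)}{\eta}\;\geq\;\sigma-\frac{\eta\sigma}{2}-\gamma-\frac{Y}{(1-\eta)Z}.
\end{equation}
The leading $\sigma$ cancels between~\eqref{eq:upper} and~\eqref{eq:lower}, leaving
\[
Y\;\geq\;(1-\eta)\,\sigma W-Z\Big(\frac{\eta\sigma}{2}+\gamma+\frac{\gamma L}{\eta}\Big).
\]
The lemma follows from $\eta\sigma W\leq\eta\sigma Z$ and $\gamma\leq\gamma L/\eta$.
\end{proof}

\subsection{Completely Unknown Distribution}\label{sec:unknown}
In Lemma~\ref{lem:alloc} the unit $Z$ appears only in the error term, so any $Z$ between $W$ and $4W$ is good enough. Algorithm~\ref{alg:main} spends a few short blocks on finding one.

\begin{algorithm}[!h]
\caption{: Online resource allocation with no knowledge of the distribution}\label{alg:main}
\textbf{Input:} The number of requests $m$, the bound $\gamma$, the error parameter $\epsilon$.\\
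\textbf{Output:} An online allocation of all $m$ requests.
\begin{algorithmic}[1]
\STATE Set $b=\lceil\log_2(2/\epsilon)\rceil$ and $s=\lceil64\gamma Lm\rceil$. If $bs\geq m$, drop every request and stop.
\STATE Drop the first $b$ blocks of $s$ requests each, and compute their values $V_1,\dots,V_b$.
\STATE Set $Z=2\min_rV_r$. If $Z=0$, drop the remaining requests and stop.
\STATE Run $\alloc(m-bs,Z,\epsilon)$ on the remaining requests.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:est}
Suppose $bs<m$. With probability at least $1-b\delta-\epsilon/2$ we have $W\leq Z\leq4W$.
\end{lemma}
\begin{proof}
For the lower bound, imagine running $\alloc(s,W,1/8)$ on block $r$. Here $\sigma=s/m\geq64\gamma L$. The run uses at most $\sigma$ of each resource. By Lemma~\ref{lem:alloc}, with probability at least $1-\delta$ its objective value is at least
\[
\sigma W-2W(\sigma/8+8\gamma L)\;\geq\;\sigma W/2,
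\]
and then $V_r\geq W/2$. A union bound over the blocks gives $\Pr[Z<W]\leq b\delta$.

For the upper bound, Lemma~\ref{lem:avg} and Markov's inequality give $\Pr[V_r>2W]\leq1/2$. The blocks are independent, so $\Pr[Z>4W]\leq2^{-b}\leq\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the final call consumes resources, and it uses at most $\sigma=1-bs/m$ of each. So the capacities always hold.

Since $2/\epsilon\geq4$, we have $b+1\leq\log_2(2/\epsilon)+2\leq2/\epsilon$. Since $\gamma Lm\geq1$, we have $s\leq65\gamma Lm$. Hence $bs/m\leq130\gamma L/\epsilon$. If $bs\geq m$, the bound in the theorem is thus negative and holds trivially, so assume $bs<m$.

The last $m-bs$ requests are independent of $Z$, so Lemma~\ref{lem:alloc} applies to them conditionally on any $Z\in[W,4W]$. Together with Lemma~\ref{lem:est}, it shows that except with probability $(b+1)\delta+\epsilon/2\leq\epsilon$ the objective value is at least
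\[
\Big(1-\frac{bs}{m}\Big)W-8W\Big(\epsilon+\frac{\gamma L}{\epsilon}\Big)\;\geq\;W\Big(1-8\epsilon-\frac{138\,\gamma L}{\epsilon}\Big).\qedhere
\]
\end{proof}

\begin{remark}[Adversarial Stochastic Input]
The distribution enters Lemma~\ref{lem:alloc} only through~\eqref{eq:step}. The lemma therefore remains true if an adversary picks each step's distribution adaptively, provided that every expected instance has value at least a fixed number $W$. This is ASI model~1 of~\cite{DJSW}, where the algorithm is told $W$. Taking $T=m$ and $\eta=\epsilon$ shows that it is enough to know $W$ within a constant factor.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AD}
S.~Agrawal and N.~R. Devanur.
Fast algorithms for online stochastic convex programming.
In \emph{SODA}, 2015. arXiv:1410.7596.

\bibitem{BKS}
A.~Badanidiyuru, R.~Kleinberg and A.~Slivkins.
Bandits with knapsacks.
In \emph{FOCS}, 2013.

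\bibitem{DJSW}
N.~R. Devanur, K.~Jain, B.~Sivan and C.~A. Wilkens.
Near optimal online algorithms and fast approximation algorithms for resource allocation problems.
\emph{Journal of the ACM}, 66(1), 2019. arXiv:1903.03944. Conference version in \emph{EC}, 2011.

\bibitem{GM}
A.~Gupta and M.~Molinaro.
How the experts algorithm can help solve LPs online.
\emph{Mathematics of Operations Research}, 41(4):1404--1431, 2016. arXiv:1407.5298.

\bibitem{HKPS}
M.~Hajiaghayi, M.~Khani, D.~Panigrahi and M.~Springer.
Online algorithms for the Santa Claus problem.
In \emph{NeurIPS}, 2022. arXiv:2210.07333.

\bibitem{KRTV}
T.~Kesselheim, K.~Radke, A.~T\"onnis and B.~V\"ocking.
Primal beats dual on online packing LPs in the random-order model.
In \emph{STOC}, 2014. arXiv:1311.2578.

\bibitem{KS}
T.~Kesselheim and S.~Singla.
Online learning with vector costs and bandits with knapsacks.
In \emph{COLT}, 2020. arXiv:2010.07346.

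\bibitem{Young}
N.~E. Young.
Sequential and parallel algorithms for mixed packing and covering.
In \emph{FOCS}, 2001. arXiv:cs/0205039.

\end{thebibliography}

\end{document}
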